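\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\RR}{\mathbb R}
\begin{document}
\title{Absence of self-similarity in the exact expansion of a 1D Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The release of $N$ Lieb-Liniger bosons from a smooth trap is studied from the many-body Schr\"odinger equation, without hydrodynamic, local density or variational approximations. We prove that the expansion of a stationary state is never self-similar, for any $N\ge2$, any finite repulsion and any temperature. For a harmonic trap, the profile differs from every rescaled copy of the initial one at every time and on every interval. The proof rests on an exact law for the wings of the cloud: at every $t>0$ the density decays as $t^{11}/z^{12}$, with a coefficient fixed by the trap curvature and Tan's contact. We also obtain the leading deformation of the bulk, which is of order $t^4$ and is set by the local pair correlation.
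\end{abstract}
\maketitle

\section{Introduction}

Atoms in tight waveguides realize the one-dimensional Bose gas with contact repulsion, from the mean field (MF) regime to the Tonks-Girardeau (TG) regime of impenetrable bosons \cite{TGexp}. A standard probe is to switch off the axial trap and let the cloud expand along the guide. The distribution of Bethe rapidities has been measured in this way \cite{Wilson}.

On the theoretical side, the uniform gas was solved by Girardeau \cite{Girardeau} and by Lieb and Liniger (LL) \cite{LL}, but a trap destroys integrability. For a harmonic trap two limits remain simple. Both the MF Thomas-Fermi cloud \cite{Castin} and the TG gas \cite{Minguzzi} expand self-similarly: their size changes and their shape does not.

\"Ohberg and Santos \cite{Ohberg} found in hydrodynamic simulations that this property is lost between the two limits. Pedri, Santos, \"Ohberg and Stringari \cite{Pedri} mapped out the effect with a variational Ansatz for the hydrodynamic equations. In terms of $A=N|a_{1D}|^2/a_z^2$, where $a_{1D}$ is the scattering length and $a_z$ the oscillator length, they obtained a sizeable change of shape for $0.01\lesssim A\lesssim100$.

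Later work has followed two routes. The first is microscopic. Buljan, Juki\'c and co-workers \cite{Buljan,Jukic} constructed exact expanding wave functions and related their long-time form to the rapidities. Their explicit examples start from a box, or from states that are eigenstates of the harmonic trap only in the TG limit. The breaking of scale invariance has also been studied through the contact and the mean square radius \cite{Qu}. The second route treats large clouds. Campbell, Gangardt and Kheruntsyan \cite{Campbell} computed the final profile in the local density approximation, numerically at intermediate coupling. Generalized hydrodynamics \cite{GHD} describes the evolution at the same level of approximation, and its equations have been solved by quadrature \cite{Hubner}. We know of no exact statement on the shape of the cloud released from a true trapped state at general $N$ and coupling.

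In this paper we show that self-similarity is violated for every $0<A<\infty$ and every $N\ge2$, at all times and temperatures, and that no smooth trap restores it. We obtain this from two exact formulas, one for the wings and one for the bulk. The first uses an idea known from interaction quenches \cite{Kormos} and atom losses \cite{Bouchoule}: a state that violates the LL cusp condition has a rapidity tail, which in those cases decays as $k^{-4}$. A trapped state obeys the cusp condition. We show that it violates a higher-order version of it.

Section~\ref{sec:model} defines the model and Sec.~\ref{sec:res} states the results. They are proved in Secs.~\ref{sec:bethe} and \ref{sec:short}. Section~\ref{sec:concl} contains our conclusions.

\section{Trapped Lieb-Liniger model}
\label{sec:model}

We set $\hbar=m=1$. For $t<0$ the bosons are governed by $H=H_0+U$, where
\begin{equation}
H_0=-\frac12\sum_{j=1}^N\partial_j^2+c\sum_{j<l}\delta(x_j-x_l),\quad U=\sum_{j=1}^NV(x_j),
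\end{equation}
and $c=2/|a_{1D}|>0$. For $t>0$ they evolve with $H_0$. The trap $V\ge0$ is smooth, all its derivatives are polynomially bounded, and it grows at least as $|z|^a$ for some $a>0$. For $V=\omega^2z^2/2$ one has $A=4N\omega/c^2$.

The initial density matrix $\varrho$ is assumed to satisfy ${\rm Tr}\,\varrho(1+H)^M<\infty$ for all $M$. This covers all eigenstates. It covers all Gibbs states too, since the levels of $H$ lie above those of the ideal gas. We call $\varrho$ stationary if it commutes with $H$. It is then a mixture of eigenstates.

Let $n(z,t)$ be the density, normalized to $N$, and $n_0(z)=n(z,0)$. Let
\begin{equation}
g_2(z)=\langle\hat\psi^\dagger(z)\hat\psi^\dagger(z)\hat\psi(z)\hat\psi(z)\rangle
\end{equation}
be the local pair correlation at $t=0$. We write the expanding profile in terms of the velocity,
\begin{equation}
p_t(k)=t\,n(kt,t).
\end{equation}
Its limit $p_\infty$ is the rapidity distribution \cite{Jukic,Campbell}. A \emph{rescaled copy} of a function $F$ is any positive multiple of $F((z-z_0)/b)$ with $b>0$. The expansion is self-similar if $n(\cdot,t)$ remains a rescaled copy of $n_0$.

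\section{Exact results}
\label{sec:res}

For a stationary state in a harmonic trap, the expansion is self-similar with $b=\sqrt{1+\omega^2t^2}$ if $N=1$, $c=0$ or $c=\infty$ \cite{Minguzzi}. Our main result is that these are the only cases.

\begin{theorem}\label{th:main}
Let $N\ge2$ and $0<c<\infty$, and let $\varrho$ be stationary.

(a) For no $t\in(0,\infty]$ is $p_t$ a rescaled copy of $n_0$.

(b) There is no open time interval during which the profiles $n(\cdot,t)$ are rescaled copies of one function.

(c) For an eigenstate or a Gibbs state of a harmonic trap, and any $t\in(0,\infty]$, $p_t$ does not agree with a rescaled copy of $n_0$ on any open interval.
\end{theorem}

This follows from a law for the wings, which does not require stationarity. Define
\begin{equation}
\KK=c^2\int V''(z)^2\,g_2(z)\,dz .
\end{equation}

\begin{theorem}\label{th:tail}
Fix $N\ge2$, $V$, $c_0>0$, $t_0>0$ and $0<\eta<1/2$. There are constants $C$ and $M$ such that
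\begin{equation}
\left|k^{12}p_t(k)-\frac{\KK}{2\pi}\frac{4k^2}{4k^2+c^2}\right|
\le\frac{C\,{\rm Tr}\,\varrho(1+H)^M}{|k|^{\eta}}
\label{tail}
\end{equation}
for all $\varrho$, all $c\ge c_0$, all $t\in[t_0,\infty]$ and all $|k|\ge1$.
\end{theorem}

In particular, at every $t>0$,
\begin{equation}
n(z,t)\simeq\frac{\KK}{2\pi}\,\frac{t^{11}}{z^{12}},\qquad|z|\to\infty .
\label{wings}
\end{equation}

The physical origin is simple. When two atoms are a small distance $r$ apart, the wave function has a cusp $\propto c|r|$ and the trap contributes a potential $V''r^2/4$. Their product is a source $\propto cV''|r|^3$ in the Schr\"odinger equation. It generates a term $\propto cV''|r|^5$ that the untrapped gas cannot support. After the release this term flies apart as a pair with velocities $\pm k$ and amplitude $\propto k^{-6}$.

For a harmonic trap $\KK=\omega^4c^2\int g_2$, which is $\omega^4$ times Tan's contact. The momentum distribution in the trap decays as $c^2\int g_2/(2\pi k^4)$ \cite{Olshanii}. The ratio of the tail after the expansion to the tail before it is therefore $(ka_z)^{-8}$, whatever $N$, $c$ and the temperature.

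Equation (\ref{tail}) also shows how the TG limit is reached. In the ground state the energy stays bounded as $c\to\infty$, and the contact has a nonzero limit \cite{Olshanii}. Hence $p_t\simeq2\KK/(\pi c^2k^{10})$ for $c^{2/(2+\eta)}\ll|k|\ll c$, and the $k^{-12}$ law recedes to $|k|\gg c$.

The last result gives the size of the violation in the bulk at short times. We write $n_b(z)=n_0(z/b)/b$.

\begin{theorem}\label{th:bulk}
Let $N\ge2$ and $0<c<\infty$, and let the gas start in an eigenstate of a harmonic trap. Put $b_0(t)=\sqrt{1+\omega^2t^2}$. Then, in the sense of distributions,
\begin{equation}
n(z,t)=n_{b_0(t)}(z)+\frac{c\,\omega^2t^4}{48}\,g_2''(z)+o(t^4).
\label{bulk}
\end{equation}
No other scale factor absorbs the correction: for every open interval $I$,
\begin{equation}
\liminf_{t\to0}\ t^{-4}\inf_{b>0}\int_I|n(z,t)-n_b(z)|\,dz>0 .
\label{noabs}
\end{equation}
\end{theorem}

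As a check, insert the MF Thomas-Fermi values $g_2=n_0^2$ and $cn_0'=-\omega^2z$. The correction in Eq.~(\ref{bulk}) then amounts to a shift of $b$ by $\omega^4t^4/24$. This gives $b=1+\omega^2t^2/2-\omega^4t^4/12$, in agreement with the MF scaling equation $\ddot b=\omega^2/b^2$ \cite{Castin}. Equation (\ref{noabs}) says that the exact $g_2$ never allows such an absorption.

\section{Bethe Ansatz calculation}
\label{sec:bethe}

In this section we prove Theorems \ref{th:tail} and \ref{th:main}. We work with a pure state in $\mathcal D=\bigcap_MD(H^M)$. Mixed states are recovered at the end by summation.

\subsection{Bethe transform}

A bosonic wave function $\Psi$ is determined by $\psi=\sqrt{N!}\,\Psi$ on the sector $\Omega=\{x_1<\dots<x_N\}$. Let $\Gamma_j$ be the face $x_j=x_{j+1}$, with the measure
\[
\delta_j=\delta(x_{j+1}-x_j)\prod_{l\ne j}\theta(x_{l+1}-x_l).
\]
Then $\int\varphi\,g_2\,dz=\sum_j\int\delta_j\,\varphi(x_j)|\psi|^2$ for any $\varphi$. We denote the $L^2$ Sobolev spaces by $W^s$. The operator $H_0$ is defined by the form
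\[
Q(v,u)=\frac12\int_\Omega\nabla\bar v\cdot\nabla u+\frac c2\sum_j\int\delta_j\,\bar vu
\]
on $W^1(\Omega)$. For $u\in W^2(\Omega)$, Green's formula reads
\begin{equation}
Q(v,u)=\langle v,w\rangle-\frac12\sum_j\int\delta_j\,\bar v\,h_j,
\label{green}
\end{equation}
with $w=-\Delta u/2$ and $h_j=B_ju$, where $B_j=\partial_{j+1}-\partial_j-c$. The cusp condition is $B_ju=0$ on $\Gamma_j$.

Let $\FF$ be the unitary Fourier transform, $\varepsilon_k=|k|^2/2$, and
\begin{equation}
S(q)=\frac{q-ic}{q+ic}=1-2c\int_0^\infty e^{iqs-cs}\,ds .
\label{S}
\end{equation}
For a permutation $\sigma$, put $k_\sigma=(k_{\sigma(1)},\dots,k_{\sigma(N)})$. Call a pair $\mu<\nu$ inverted if $\nu$ precedes $\mu$ in the list $\sigma(1),\dots,\sigma(N)$. Define
\[
S_\sigma(k)=\prod_{\rm inverted}S(k_\nu-k_\mu),\qquad
T_\sigma g(k)=S_\sigma(k)\,g(k_\sigma).
\]
Since $|S|=1$ and $S(q)S(-q)=1$, the $T_\sigma$ form a unitary representation of the permutation group. The Bethe transform is
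\begin{equation}
Ju=\sum_\sigma T_\sigma\FF(1_\Omega u).
\end{equation}
The next lemma is the known completeness of the Bethe states \cite{Gaudin}, with boundary terms retained. We include the short proof.

\begin{lemma}\label{lem:J}
(i) For $u\in L^2(\Omega)$, $\FF^{-1}Ju=u$ on $\Omega$.

(ii) Let $u\in W^1(\Omega)$, $w\in L^2(\Omega)$ and $h_j\in L^2(\Gamma_j)$ satisfy Eq.~(\ref{green}) for all $v\in W^1(\Omega)$. Then
\begin{equation}
\varepsilon_kJu=Jw-\frac12\sum_{j,\sigma}T_\sigma\FF(\delta_jh_j).
\label{inter}
\end{equation}
\end{lemma}

\emph{Proof.} (i) By Eq.~(\ref{S}), the term $\sigma$ of $\FF^{-1}Ju(x)$ is a superposition of the values $(1_\Omega u)(y_\sigma)$. Here $y=x+d$, and $d$ is a nonnegative combination of the vectors $e_\nu-e_\mu$ of the inverted pairs. If $x\in\Omega$, then $x\cdot d\ge0$. If $y_\sigma\in\Omega$, then $y\cdot d\le0$. Together these give $|d|^2\le0$. So $y=x$, and $\sigma$ is the identity.

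(ii) As distributions,
\begin{align*}
\nabla(1_\Omega u)&=1_\Omega\nabla u+\sum_j(e_{j+1}-e_j)\,\delta_ju,\\
{\rm div}(1_\Omega\nabla u)&=-2\,1_\Omega w+\sum_j\delta_j(h_j+cu).
\end{align*}
With $q_j=k_{j+1}-k_j$, it follows that
\[
\varepsilon_k\FF(1_\Omega u)=\FF(1_\Omega w)-\frac12\sum_j\big[\FF(\delta_jh_j)+(c+iq_j)\FF(\delta_ju)\big].
\]
The function $\FF(\delta_ju)$ is symmetric in $k_j$ and $k_{j+1}$, and $S(q)(c-iq)=-(c+iq)$. The last term is therefore odd under $T_{(j,j+1)}$, and it cancels in the sum over $\sigma$. $\square$

Part (i) gives $\|Ju\|^2=N!\,\langle\FF(1_\Omega u),Ju\rangle=N!\,\|u\|^2$. Since $|Ju|$ is symmetric, $\int_\Omega|Ju|^2=\|u\|^2$. Part (ii) gives $JH_0u=\varepsilon_kJu$ on $D(H_0)$. Thus $e^{-itH_0}u$ is the restriction to $\Omega$ of the free evolution of $\FF^{-1}Ju$.

Put $\tau=1/t$ and
\[
M_\tau=\FF\,e^{i\tau|x|^2/2}\,\FF^{-1}=e^{-i\tau\Delta_k/2}.
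\]
The free propagator then gives, on $\Omega$,
\[
|e^{-itH_0}u(x)|=t^{-N/2}\,|M_\tau Ju(x/t)| .
\]
Consequently, with $f=J\psi$,
\begin{gather}
\int_\Omega|M_\tau Ju|^2\,dk=\|u\|^2\qquad(\tau\ge0),\label{unit}\\
p_t(K)=\sum_{l=1}^N\int_\Omega\delta(k_l-K)\,|M_\tau f|^2\,dk .\label{slice}
\end{gather}

\subsection{Singularity induced by the trap}

Write $\langle x\rangle=(1+|x|^2)^{1/2}$. Let $X^s$ be the space of functions $u$ with $x^\alpha u\in W^s$ for all multi-indices $\alpha$. Let $X^s(\Omega)$ consist of their restrictions to $\Omega$, and let
\[
Y^s=\FF X^s=\{g:\ \langle k\rangle^s\partial^\alpha g\in L^2\ \hbox{for all }\alpha\}.
\]
We use three standard facts. Multiplication by a smooth function with polynomially bounded derivatives preserves $X^s$. The trace on a hyperplane maps $X^s$ to $X^{s-1}$ for $s\ge1$. The indicator function of a half-space is a bounded multiplier on $W^\eta$ for $0\le\eta<1/2$ \cite{Strichartz}.

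Moreover,
\begin{equation}
|S^{(p)}(q)|\le2\,p!\,(q^2+c^2)^{-p/2},\qquad p\ge1,
\label{Sder}
\end{equation}
so $T_\sigma$ preserves $Y^s$, uniformly in $c\ge c_0$. Hence $J$ maps $X^0(\Omega)$ to $Y^0$, and $X^1(\Omega)$ to $Y^\eta$.

From now on, every seminorm and every error constant that is linear in $\psi$ is bounded by $C\|(1+H)^M\psi\|$. The constants $C$ and $M$ do not depend on $\psi$, on $c\ge c_0$, on $t\ge t_0$ or on $K$.

\begin{lemma}\label{lem:sing}
For $\psi\in\mathcal D$ one has $f\in Y^5$ and
\begin{equation}
\varepsilon_k^3f=Jw-\frac12\sum_{j,\sigma}T_\sigma G_j,\qquad G_j=\FF(\delta_jh_j).
\label{key}
\end{equation}
Here $w\in X^1(\Omega)$, and $h_j=cV''(x_j)\psi|_{\Gamma_j}$ is the restriction to $\Gamma_j$ of a function in $X^1(\RR^{N-1})$.
\end{lemma}

\emph{Proof.} For a bounded real $\chi$ with bounded gradient, the localization identity is
\begin{equation}
\langle\chi\psi,H\chi\psi\rangle={\rm Re}\langle\chi^2\psi,H\psi\rangle+\tfrac12\|\psi\nabla\chi\|^2 .
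\label{ims}
\end{equation}
Take $\chi=[\langle x\rangle/(1+\epsilon\langle x\rangle)]^p$, so that $|\nabla\chi|\le p\chi$. Use $H\ge U$ and let $\epsilon\to0$. This shows that if $\langle x\rangle^p$ maps $\mathcal D$ into $L^2$, then so does $\langle x\rangle^{p+a/2}$. Hence $\mathcal D\subset X^0(\Omega)$.

It follows that $\psi\in D(H_0)$, with $u_1=H_0\psi=H\psi-U\psi\in X^0(\Omega)$. By Lemma \ref{lem:J}, $\varepsilon_kf=Ju_1\in Y^0$, so $f\in Y^2$. Thus every element of $\mathcal D$ lies in $X^2(\Omega)$ and obeys the cusp condition.

Multiplication by a smooth symmetric function preserves the cusp condition. So $u_1\in X^2(\Omega)$ obeys it as well, and $u_2=H_0u_1$ is given by
\begin{equation}
u_2=H^2\psi-2UH\psi+\big(U^2+\tfrac12\Delta U\big)\psi+\nabla U\cdot\nabla\psi .
\label{u2}
\end{equation}
Now $\varepsilon_k^2f=Ju_2\in Y^0$, so $f\in Y^4$. Therefore $\mathcal D\subset X^4(\Omega)$ and $u_2\in X^3(\Omega)$.

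All terms in Eq.~(\ref{u2}) obey the cusp condition except the last. On $\Gamma_j$,
\[
B_j(\nabla U\cdot\nabla\psi)=\nabla U\cdot\nabla(B_j\psi)+V''(x_j)(\partial_{j+1}-\partial_j)\psi .
\]
The first term vanishes because $\nabla U$ is tangent to $\Gamma_j$. The second equals $cV''(x_j)\psi=h_j$. It is the trace of $V''(x_j)(\partial_{j+1}-\partial_j)\FF^{-1}f\in X^3$, which gives the stated regularity uniformly in $c$.

Equation (\ref{inter}) for $u_2$ is now Eq.~(\ref{key}), with $w=-\Delta u_2/2$. The function $G_j$ depends on $k_j$ and $k_{j+1}$ only through their sum, and as a function of $N-1$ variables it lies in $Y^\eta$. So $G_j\in Y^{-1}(\RR^N)$, and Eq.~(\ref{key}) gives $f\in Y^5$. $\square$

Since $f\in Y^0$, we have $M_\tau f\to f$ in $W^1$ as $\tau\to0$. Equation (\ref{slice}) therefore also holds at $t=\infty$.

\subsection{Extraction of the tail}

By reflection it suffices to take $K\ge1$. Fix $l$ in Eq.~(\ref{slice}). We write $g=O_*(\epsilon)$ if
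\[
\|\langle k_l-K\rangle^{-7}\partial^\alpha g\|_{L^2(\RR^N)}=O(\epsilon)\quad\hbox{for every }\alpha .
\]

\emph{Step 1. If $g=O_*(\epsilon)$, the $L^2$ norm of $M_\tau g$ on the slice $k_l=K$ is $O(\epsilon)$.}

Indeed, $M_\tau g=\kappa_\tau*(1-\Delta_k)^{N+5}g$, where $\kappa_\tau$ is proportional to $\FF(e^{i\tau|x|^2/2}\langle x\rangle^{-2N-10})$. Integrating by parts $N+8$ times shows that $\langle k\rangle^7\kappa_\tau$ is bounded in $L^1$ for $\tau\le1/t_0$. A translation by $d$ changes the weight $\langle k_l-K\rangle^{-7}$ by at most a factor $C\langle d\rangle^7$. Hence $M_\tau g=O_*(\epsilon)$, and the trace theorem on the slab $|k_l-K|<1$ gives the claim.

\emph{Step 2. Reduction to pairs.}

The term $T_\sigma G_j$ in Eq.~(\ref{key}) singles out the pair $\{\sigma(j),\sigma(j+1)\}$. Suppose this pair is $\{l,m\}$. Put $P=k_l+k_m$, and let $\tilde k$ denote the other $N-2$ momenta. Then $G_j(k_\sigma)$ depends only on $(P,\tilde k)$.

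In each factor of $S_\sigma$ that involves $l$ or $m$, replace $k_l$ by $K$, $k_m$ by $-K$, and $\tilde k$ by $0$. Leave the other factors unchanged, and call the result $S_\sigma^K(\tilde k)$. Define
\[
\phi_{lm}(P,\tilde k)=-\frac12\sum S^K_\sigma(\tilde k)\,G_j(k_\sigma),
\]
where the sum runs over the $(j,\sigma)$ with pair $\{l,m\}$. These functions are bounded in $Y^\eta(\RR^{N-1})$. We claim that
\begin{equation}
K^6f=\sum_{m\ne l}\phi_{lm}+O_*(K^{-\eta}).
\label{pairs}
\end{equation}

In the region $|k_l-K|>K/2$ the weight makes both $K^6f$ and $\phi_{lm}$ contribute $O(K^{-1})$. In the region $|k_l-K|\le K/2$ we multiply Eq.~(\ref{key}) by $R=(K^2/\varepsilon_k)^3$. There $|k|\ge K/2$ and
\[
|\partial^\alpha R|\le CK^{-|\alpha|}(1+|k|^2/K^2)^{-3}.
\]
Three kinds of terms arise.

(1) The term $R\,Jw$ contributes $O(K^{-\eta})$, because $Jw\in Y^\eta$.

(2) Suppose the pair does not contain $l$. Then $k_l$ is conjugate to a single coordinate $y$ on $\Gamma_j$, which runs over an interval when the others are fixed. Let $v$ be a monomial times the extension of $h_j$. Integration by parts gives
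\[
\Big|\int_{\rm interval}e^{-ik_ly}v\,dy\Big|\le\frac3{k_l}\int_\RR|\partial_yv|\,dy
\le\frac C{k_l}\|\langle y\rangle\partial_yv\|_{L^2(dy)} .
\]
By Plancherel's theorem, the integral of $|\partial^\alpha G_j|^2$ over its other $N-2$ arguments is $O(K^{-2})$. The integral over the relative momentum of the pair is cut off by $R$ and gives a factor $O(K)$. So the term contributes $O(K^{-1/2})$.

(3) Suppose the pair is $\{l,m\}$, and put $r=1+|k_l-K|+|P|+|\tilde k|$. For $r\le K/4$ we have $R=1+O(r/K)$, and each replaced factor of $S_\sigma$ has an argument $\pm K+O(r)$ or $\pm2K+O(r)$ of modulus at least $K/2$. By Eq.~(\ref{Sder}), $RS_\sigma-S^K_\sigma$ and its derivatives are then $O(r/K)$. For $r>K/4$ they are bounded. In both cases they are $O((r/K)^\eta)$. Since $G_j\in Y^\eta(\RR^{N-1})$, replacing $RS_\sigma$ by $S^K_\sigma$ costs $O(K^{-\eta})$.

This proves Eq.~(\ref{pairs}).

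\emph{Step 3. Only one pair contributes.}

On functions of $(P,\tilde k)$, $M_\tau$ acts as $e^{-i\tau\partial_P^2}e^{-i\tau\Delta_{\tilde k}/2}$. So $M_\tau\phi_{lm}$ is again bounded in $Y^\eta(\RR^{N-1})$. Use $(P,\tilde k)$ as coordinates on the slice $k_l=K$; the Jacobian is $1$.

Outside the set $|P|+|\tilde k|<K/2$, the norm of $M_\tau\phi_{lm}$ is $O(K^{-\eta})$. Inside it, $k_l=K$ is the largest momentum and $k_m=P-K$ is the smallest. This set therefore meets $\Omega$ only if $(l,m)=(N,1)$. In that case the condition $k\in\Omega$ reduces to $\tilde k\in\tilde\Omega$, the ordered sector of $N-2$ particles.

By Step 1 and Eqs.~(\ref{slice}) and (\ref{pairs}),
\begin{equation}
K^6\sqrt{p_t(K)}=\|M_\tau\phi_{N1}\|_{L^2(\RR\times\tilde\Omega)}+O(K^{-\eta}).
\label{amp}
\end{equation}

\emph{Step 4. The coefficient.}

A term of $\phi_{N1}$ is specified by $j$, by the order of $1$ and $N$, and by a permutation $\tilde\sigma$ of the remaining labels. Each of the $j-1$ labels before the pair is inverted with $1$. Each of the $N-j-1$ labels after it is inverted with $N$. Every such inversion gives a factor $S(K)$. Hence
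\[
S^K_\sigma=S(K)^{N-2}\,S_{\tilde\sigma}(\tilde k),
\]
with an extra factor $S(2K)$ if $N$ precedes $1$. This does not depend on $j$.

The faces $\Gamma_j$ tile the set of $(z,y)\in\RR\times\tilde\Omega$, where $z$ is the position of the pair. The $h_j$ join into the single function
\[
h(z,y)=c\,V''(z)\sqrt{N!}\,\Psi(z,z,y),\qquad\|h\|^2=\KK .
\]
Summing over $j$ and $\tilde\sigma$, we obtain
\begin{equation}
\phi_{N1}=-\frac{S(K)^{N-2}}{\sqrt{2\pi}}\,\frac{1+S(2K)}2\,(\FF_z\otimes\tilde J)h,
\end{equation}
where $\tilde J$ is the Bethe transform for $N-2$ particles (the identity if $N=2$).

Apply Eq.~(\ref{unit}) to $\tilde J$, and use $|1+S(q)|^2/4=q^2/(q^2+c^2)$. For every $\tau$,
\[
\|M_\tau\phi_{N1}\|^2_{L^2(\RR\times\tilde\Omega)}=\frac{\KK}{2\pi}\,\frac{4K^2}{4K^2+c^2}.
\]
Squaring Eq.~(\ref{amp}) gives Eq.~(\ref{tail}), with an error at most $CK^{-\eta}\|(1+H)^M\psi\|^2$. Summation over the components of $\varrho$ completes the proof of Theorem \ref{th:tail}. $\square$

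\subsection{Absence of self-similarity}

We now prove Theorem \ref{th:main}. First, $\KK>0$ in every eigenstate. A confining $V$ is not affine, so $V''\ne0$ on some interval. If $\KK=0$, then $\psi$ vanishes on an open part of $\Gamma_1$, and by the cusp condition so does its normal derivative. Extend $\psi$ by zero across that part. This gives a $W^2_{\rm loc}$ solution of $\Delta\psi=2(U-E)\psi$ on a connected open set, which vanishes on an open subset. By unique continuation \cite{RS} it vanishes identically, a contradiction. Hence $\KK>0$ in every stationary state.

(a) All moments of $n_0$ are finite, by the first step of Lemma \ref{lem:sing}. By Theorem \ref{th:tail}, $\int|k|^{11}p_t\,dk=\infty$ for every $t\in(0,\infty]$. Rescaling preserves the finiteness of moments, so (a) follows.

(b) Suppose that $n(z,t)=F((z-z_0(t))/b(t))/b(t)$ on an open interval of times. Equation (\ref{wings}) forces $b\propto t$. A stationary state carries no current, so the center of mass stays at rest, and we take it as the origin. Then $\Sigma(t)=\int z^2n\,dz=\gamma t^2$ with a constant $\gamma$. The virial identity $\ddot\Sigma=4E_{\rm kin}+2E_{\rm int}$ gives $\gamma=2E_{\rm kin}+E_{\rm int}$. Therefore
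\[
\sum_j\big\langle(x_j+it\partial_j)^2\big\rangle=\Sigma-t\dot\Sigma+2t^2E_{\rm kin}=-t^2E_{\rm int}\le0 .
\]
Each component of the state would then obey $(x_j+it\partial_j)\Psi=0$ for all $j$. It would have constant modulus, which is impossible.

(c) In a harmonic trap the center of mass separates, both before and after the release. An eigenstate is a finite sum of products of a Hermite function of the center of mass and a relative wave function. A Gibbs state is the product of a Gaussian state and a relative state. Free evolution only dilates the Hermite functions and multiplies them by a common quadratic phase and by constant phases.

Hence $n(\cdot,t)$ is a finite sum of convolutions of a finite measure with a polynomial times a Gaussian, and so it is real analytic. The same holds for $g_2$. It also holds for $p_\infty$, on taking a weak limit of the rescaled measures. Agreement with a rescaled copy of $n_0$ on an interval would thus imply agreement everywhere, contrary to (a). $\square$

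\section{Short-time calculation}
\label{sec:short}

In this section we prove Theorem \ref{th:bulk}. Let $H\psi=E\psi$ and $\psi_t=e^{-it(H_0-E)}\psi$. For $\varphi\in C_c^\infty(\RR)$ put $m(t)=\int\varphi\,n(z,t)\,dz$.

The local conservation of particles and momentum gives $\ddot m=\Lambda(\psi_t,\psi_t)$. Here $\Lambda$ is the Hermitian form on $W^1(\Omega)$ defined by
\begin{align}
\Lambda(u,u)={}&\sum_j\int_\Omega\Big[\varphi''(x_j)|\partial_ju|^2-\frac14\varphi''''(x_j)|u|^2\Big]\nonumber\\
&+\frac c2\sum_j\int\delta_j\,\varphi''(x_j)|u|^2 .
\end{align}
At $t=0$ this equals $\int\varphi''\,\Pi\,dz$, with the stress
\[
\Pi=\langle\partial_z\hat\psi^\dagger\partial_z\hat\psi\rangle-\frac14n_0''+\frac c2\,g_2 .
\]
In the trap the same conservation laws show that the current vanishes and that
\begin{equation}
\Pi'=-\omega^2z\,n_0,\qquad\Pi(\pm\infty)=0 .
\label{static}
\end{equation}

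Since $f\in Y^5$, the map $t\mapsto\psi_t$ is twice continuously differentiable in $W^1(\Omega)$. So $m$ is of class $C^4$. By Eq.~(\ref{u2}), at $t=0$,
\[
\dot\psi=iU\psi,\qquad\ddot\psi=-U^2\psi-\omega^2D\psi,\qquad D=x\cdot\nabla+\frac N2 .
\]
Both $\dot m(0)$ and $m^{(3)}(0)=2\,{\rm Re}\,\Lambda(\psi,iU\psi)$ are integrals of the current, and so they vanish. Equation (\ref{static}) gives $\ddot m(0)=\omega^2\int z\varphi'n_0$. The fourth derivative is
\begin{align*}
m^{(4)}(0)={}&2\Lambda(U\psi,U\psi)-2\,{\rm Re}\,\Lambda(\psi,U^2\psi)\\
&-2\omega^2\,{\rm Re}\,\Lambda(\psi,D\psi).
\end{align*}

The first two terms combine to $2\omega^4\int z^2\varphi''n_0$. For the third, let $\psi^b(x)=b^{-N/2}\psi(x/b)$, so that $\partial_b\psi^b=-D\psi$ at $b=1$. By scaling,
\[
\Lambda(\psi^b,\psi^b)=\int\varphi''(bz)\Big[\frac{\Pi}{b^2}+\frac c2\Big(\frac1b-\frac1{b^2}\Big)g_2\Big]dz .
\]
Differentiating at $b=1$ and using Eq.~(\ref{static}), we find
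\[
-2\,{\rm Re}\,\Lambda(\psi,D\psi)=\omega^2\int(z^2\varphi''-3z\varphi')\,n_0+\frac c2\int\varphi''g_2 .
\]
Hence
\begin{equation}
m^{(4)}(0)=3\omega^4\int(z^2\varphi''-z\varphi')\,n_0+\frac{c\omega^2}2\int\varphi''g_2 .
\end{equation}
The function $\int\varphi(b_0(t)z)\,n_0\,dz$ has the same derivatives up to third order. Its fourth derivative is the first term above. Taylor's theorem now gives Eq.~(\ref{bulk}).

To prove Eq.~(\ref{noabs}), suppose that $\int_I|n(\cdot,t_i)-n_{b_i}|=o(t_i^4)$ along a sequence $t_i\to0$. Then $n_{b_i}\to n_0$ in $L^1(I)$. Since $n_0$ is analytic and nonzero, the $b_i$ cannot accumulate at $0$ or $\infty$. At any other accumulation point $b$, analyticity gives $n_b=n_0$ on $\RR$, so $b=1$. Thus $b_i\to1$.

For $\varphi\in C_c^\infty(I)$, Eqs.~(\ref{bulk}) and (\ref{static}) then give
\[
\frac{b_i-b_0(t_i)}{t_i^4}\Big[\int\varphi''\,\Pi+o(1)\Big]=\frac{c\omega^4}{48}\int\varphi''g_2+o(1).
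\]
The function $\Pi''$ is analytic and not identically zero, so the prefactor converges. Therefore $g_2''$ is proportional to $\Pi''$ on $I$, and by analyticity on $\RR$. Both $g_2$ and $\Pi$ are integrable and have positive integrals. We conclude that
\begin{equation}
\frac c2\,g_2=\vartheta\,\Pi\qquad\hbox{for some }\vartheta>0 .
\label{prop}
\end{equation}

We exclude Eq.~(\ref{prop}) with the uncertainty principle. For $\lambda>0$ define
\[
\Psi_\lambda=e^{\lambda x_1/2}\Psi,\qquad Z(\lambda)=\int e^{\lambda z}n_0\,dz=N\|\Psi_\lambda\|^2 .
\]
In the state $\Psi_\lambda$, the mean of $x_1$ is $\zeta(\lambda)=Z'/Z$ and its variance is $\zeta'(\lambda)$. Equation (\ref{static}) gives $\zeta(0)=0$.

Since $\Psi$ is also an eigenfunction of $H$ on the unsymmetrized space, we may apply Eq.~(\ref{ims}) there with $\chi=e^{\lambda\min(x_1,L)/2}$. This gives
\[
\tfrac12\omega^2\|x_1\chi\Psi\|^2\le\langle\chi\Psi,H\chi\Psi\rangle\le(E+\lambda^2/8)\|\chi\Psi\|^2 .
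\]
Letting $L\to\infty$ shows that $\Psi_\lambda\in W^1$ and that
\begin{equation}
\omega^2\zeta^2\le2E+\lambda^2/4 .
\label{upper}
\end{equation}

On the other hand, integration by parts and Eqs.~(\ref{static}) and (\ref{prop}) give
\[
N\|\partial_1\Psi_\lambda\|^2=\int e^{\lambda z}\Big(\Pi-\frac c2g_2\Big)dz=(1-\vartheta)\,\omega^2\frac{Z'}{\lambda}.
\]
By Heisenberg's inequality the left side is at least $Z/(4\zeta')$. Hence $(1-\vartheta)\,\omega^2\zeta\zeta'\ge\lambda/4$, and on integration
\[
(1-\vartheta)\,\omega^2\zeta^2\ge\lambda^2/4 .
\]
Since $\vartheta>0$, this contradicts Eq.~(\ref{upper}) for large $\lambda$. Theorem \ref{th:bulk} is proved. $\square$

\section{Conclusions}
\label{sec:concl}

We have shown that the violation of self-similarity found in Refs.~\cite{Ohberg,Pedri} is an exact property of the many-body dynamics. It is not confined to a window of the parameter $A$. It occurs for every finite repulsion, every $N\ge2$, every temperature and every smooth trap of the class considered. The local pair correlation fixes both the $z^{-12}$ wings and, for a harmonic trap, the leading deformation of the bulk. As a by-product, the conserved quantities $\sum_j|k_j|^s$ of the untrapped gas have finite expectation in a stationary trapped state only for $s<11$. The local density approximation misses this, since at zero temperature it gives a rapidity distribution of compact support \cite{Campbell}.

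Our results hold at fixed $N$, and the error terms are not uniform in $N$. The wings contain few atoms, and Eq.~(\ref{bulk}) applies only at short times. The theorems are therefore compatible with the approximate self-similarity of Ref.~\cite{Pedri} at very small and very large $A$. They do not replace hydrodynamics as a way to estimate the late-time deformation of a large cloud.

\end{document}
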